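\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\im}{\preccurlyeq}
\newcommand{\Avm}[1]{Av_{\im}(#1)}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{An optimal factorisation theorem for matrices avoiding an interval minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonnet, Bourneuf, Geniet and Thomass\'e proved that every permutation avoiding a
pattern of length $k$ is a product of $2^{2^{O(k)}}$ separable permutations. We
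determine the correct number of factors: it is $\Theta(k)$.

More generally, every 01-matrix avoiding a $k\times\ell$ pattern as an interval
minor is obtained by contracting lines in a product of $O(k+\ell)$ separable
permutation matrices. This is tight for every all-ones pattern with at least
three rows and three columns, and for almost all permutation patterns. For the
latter, a counting argument can give only $k^{1/2+o(1)}$, and our lower bound
uses a Ramsey-type argument instead. We also show that separable permutations
cannot be replaced by any smaller class of factors.
\end{abstract}

\section{Introduction}

A matrix with entries 0 and 1 is called \emph{binary}. A binary matrix $M$
contains a pattern $P$ as an \emph{interval minor} if $P$ can be produced from
$M$ by merging adjacent rows, merging adjacent columns and erasing 1-entries.
Otherwise $M$ \emph{avoids}~$P$. This relation was introduced by Fox~\cite{fox}.
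When $P$ is a permutation matrix, it coincides with ordinary submatrix
containment, so it includes the classical notion of pattern avoidance in
permutations.

Much is known about the density and the number of the avoiders. Marcus and
Tardos~\cite{mt} proved that an $n\times n$ matrix avoiding a fixed pattern has
$O(n)$ 1-entries. By an earlier reduction of Klazar~\cite{klazar}, it follows
that the number of $n\times n$ permutation matrices avoiding a permutation matrix
$P$ is at most exponential in~$n$. The base $s_P$ of this exponential is the
\emph{Stanley--Wilf limit} of~$P$. For patterns of order $k$, Fox~\cite{fox}
bounded both constants by $2^{O(k)}$, and Cibulka and Kyn\v{c}l~\cite{ck}
improved the exponent.

Fox also asked what the avoiders look like, and whether interval minors have a
structure theory similar to that of graph minors. Guillemot and Marx~\cite{gm}
showed that pattern-avoiding permutations have a decomposition of bounded width,
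which later led to the notion of twin-width~\cite{tww}. Jel\'inek and
Ku\v{c}era~\cite{jk} examined single lines of maximal $P$-avoiders. They proved
that these lines consist of boundedly many runs precisely when $P$ avoids the
four non-monotone $3\times3$ permutation matrices, and they asked for a finer
notion that would say something about the remaining patterns.

A global description of pattern-avoiding permutations was found by Bonnet,
Bourneuf, Geniet and Thomass\'e~\cite{bbgt}. A permutation is \emph{separable} if
it can be built from single points by direct and skew sums. They proved that
every permutation avoiding a pattern of length $k$ is a product of at most
$2^{2^{O(k)}}$ separable permutations. To our knowledge, this is the best upper
bound so far. In the other direction, there are at most $6^n$ separable
permutations of length $n$, so at least $\log_6 s_P$ factors are needed. By a
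construction of Fox (see~\cite[Section~1]{ck}), this can be $\Omega(\sqrt k)$.

In this paper we close the gap. We show that $O(k)$ factors always suffice, and
that the same holds for arbitrary binary matrices and arbitrary $k\times k$
patterns, once we allow lines of the product to be contracted. Conversely, a
matrix with a short factorisation avoids a large all-ones pattern. We thus obtain
a structure theorem for all proper interval-minor-closed classes, with the
optimal dependence on the size of the excluded pattern.

We also show that $\Omega(k)$ factors are needed for almost every permutation
pattern of length~$k$. Geneson~\cite{geneson} recently proved that
$\log s_P=k^{1/2+o(1)}$ for almost all such patterns. The number of factors is
therefore not governed by the number of avoiders.

For the upper bound, we pass from the row order of the 1-entries to their column
order through a sequence of lexicographic orders, defined by nested partitions of
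the rows and columns. Such partitions go back to Guillemot and Marx~\cite{gm}.
The new ingredient is a choice of all the partitions at once, in which a part
meets fewer and fewer parts of the other direction as the gap between their
levels grows. The costs of the successive steps then form a convergent series.

Section~\ref{sec-prelims} fixes the terminology and gives three ways of producing
short factorisations. The main theorem is stated and proved in
Section~\ref{sec-main}. In Section~\ref{sec-further}, we show that the class of
factors cannot be made smaller, and we list some open problems.

\section{Preliminaries}\label{sec-prelims}

\paragraph{Basic notation.}
We write $[n]$ for $\{1,\dotsc,n\}$, and $\log$ for the binary logarithm. The
$k\times\ell$ matrix with all entries equal to 1 is denoted by $J_{k,\ell}$, and
$J_k=J_{k,k}$. A \emph{cut} of a linear order is a partition of its ground set
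into an initial segment and the remaining final segment.

\paragraph{Interval minors.}
A $k\times\ell$ pattern $P$ is an interval minor of $M$, written $P\im M$, if $M$
has disjoint nonempty row intervals $I_1<\dotsb<I_k$ and column intervals
$K_1<\dotsb<K_\ell$ such that $I_i\times K_j$ contains a 1-entry whenever
$P(i,j)=1$. This relation is transitive. The class of $P$-avoiders is denoted by
$\Avm{P}$. Every $k\times\ell$ pattern is an interval minor of
$J_{\max\{k,\ell\}}$. We use the following form of the Marcus--Tardos theorem.

\begin{fct}[Cibulka and Kyn\v{c}l~\cite{ck}]\label{fac-mt}
An $n\times n$ binary matrix avoiding $J_k$ has at most
$\frac83(k+1)^2\,2^{4k}\,n$ 1-entries.
\end{fct}

\paragraph{Pairs of orders.}
Two linear orders $\prec,\prec'$ on a finite set $V$ determine a permutation
matrix $M(\prec,\prec')$. It has a 1-entry at $(i,j)$ when the $i$-th element of
$\prec$ is the $j$-th element of~$\prec'$. Note that
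\[
M(\prec,\prec')\,M(\prec',\prec'')=M(\prec,\prec'').
\]
We identify a permutation matrix with the set of its 1-entries, equipped with the
\emph{row order} $<_R$ and the \emph{column order}~$<_C$.

The pair $(\prec,\prec')$, and the matrix $M(\prec,\prec')$, are \emph{separable}
if every $U\subseteq V$ with at least two elements can be split into two nonempty
sets that are intervals of $U$ in both orders. Equivalently, the matrix avoids
the permutations 2413 and 3142~\cite{bbl}. Separable permutations are counted by
the large Schr\"oder numbers, so there are at most $6^n$ of length~$n$.
Separability is preserved by exchanging the two orders, by reversing either of
them, and by restricting to a subset. It is also preserved by substitution, that
is, by replacing an element with a separable pair that forms an interval in both
orders.

A \emph{chain of length $r$} is a sequence $\prec_0,\dotsc,\prec_r$ of linear
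orders on $V$ in which consecutive orders form separable pairs. Let
$\dist(\prec,\prec')$ be the least length of a chain from $\prec$ to~$\prec'$.
This is the least number of separable factors with product $M(\prec,\prec')$. It
is a metric, and it does not increase when we restrict to a subset of~$V$.

\subsection{Simple examples of short chains}

The first two lemmas are elementary, and versions of both are used
in~\cite{bbgt}. A \emph{block tree} of $(\prec,\prec')$ is a rooted tree whose
nodes are subsets of $V$ that are intervals in both orders. Its root is $V$, its
leaves are singletons, and every other node is partitioned by its children. Both
orders induce linear orders on the children of each node.

\begin{lemma}\label{lem-tree}
If at every node of a block tree of $(\prec,\prec')$ the two orders induced on the
children have distance at most $r$, then $\dist(\prec,\prec')\le r$.
\end{lemma}
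\begin{proof}
At each node choose a chain of length exactly $r$ between the two induced orders,
repeating an order if necessary. Let $\prec_i$ be the order of the leaves
obtained by arranging the children of every node according to the $i$-th order of
its chain. The pair $(\prec_{i-1},\prec_i)$ is built from separable pairs by
substitution, so it is separable.
\end{proof}

\begin{lemma}\label{lem-merge}
If $V$ can be partitioned into $q$ intervals of $\prec$, on each of which $\prec$
agrees with $\prec'$, then $\dist(\prec,\prec')\le2\lceil\log q\rceil$.
\end{lemma}
\begin{proof}
Let $q=2$, and obtain $\prec''$ from $\prec$ by reversing the second interval. The
pair $(\prec,\prec'')$ is separable. The $\prec'$-first element of any subset of
$V$ is either first or last in this subset with respect to~$\prec''$. Hence
$(\prec'',\prec')$ is separable too.

For larger $q$, group the intervals into consecutive pairs and rearrange the union
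of each pair according to~$\prec'$. By Lemma~\ref{lem-tree}, this takes two steps
in total. It leaves $\lceil q/2\rceil$ intervals, and we repeat.
\end{proof}

Now let $V$ be the set of 1-entries of a permutation matrix. A \emph{row
partition} is a partition of $V$ into intervals of $<_R$, and a \emph{column
partition} is a partition into intervals of~$<_C$. We call both of them
\emph{keys}. The parts of a key are linearly ordered.

A sequence of keys that together separate all elements of $V$ defines a
\emph{lexicographic order}: two elements are compared by the first key that
separates them. Deleting a key that is immediately followed by a finer key of the
same kind does not change this order. The \emph{cells} of a sequence of keys are
the parts of their common refinement.

\begin{lemma}\label{lem-swap}
In a sequence of keys, mark some disjoint pairs $\cC\,\cR$, each consisting of a
column partition immediately followed by a row partition. Suppose that for each
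marked pair, every cell of the keys preceding it meets at most $q$ parts
of~$\cC$. Then interchanging the two keys in all the marked pairs changes the
lexicographic order by distance at most $2\lceil\log q\rceil$.
\end{lemma}
\begin{proof}
Regard every marked pair, and every unmarked key, as one group. The cells of the
first $j$ groups, for $j=0,1,\dotsc$, form a block tree of the old and the new
order. If the next group is an unmarked key, the two orders agree on the children
of a cell. If it is a marked pair $\cC\,\cR$, the old order lists the children in
at most $q$ runs, one for each part of $\cC$, and the new order agrees with the
old one on each run. Apply Lemmas~\ref{lem-merge} and~\ref{lem-tree}.
\end{proof}

\section{The separable index}\label{sec-main}

A \emph{contraction matrix} is a binary matrix with exactly one 1-entry in each
column, such that the row of this entry is a nondecreasing function of the
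column. Multiplication by a contraction matrix from the left adds up intervals of
rows, and possibly inserts empty rows. A \emph{factorisation of length $r$} of a
binary matrix $M$ is an identity
\[
M=E\,S_1S_2\dotsm S_r\,F^{T},
\]
where $E$ and $F$ are contraction matrices and $S_1,\dotsc,S_r$ are separable
permutation matrices. The \emph{separable index} $\sep(M)$ is the least length of
a factorisation of $M$; for a zero matrix it is~0. The separable index of a class
is the supremum over its members.

If $M$ is a permutation matrix, then its row and column sums force $E$ and $F$ to
be identity matrices. In this case $\sep(M)=\dist(<_R,<_C)$.

Our main result is the following.

\begin{thm}\label{thm-main}
Let $P$ be a $k\times\ell$ pattern.
\begin{enumerate}
\item[(a)] Every $P$-avoiding permutation matrix is a product of at most
$1344\max\{k,\ell\}$ separable permutation matrices. Every $P$-avoiding binary
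matrix has separable index at most $4032\max\{k,\ell\}$.
\item[(b)] If $J_{3,t}\im P$ or $J_{t,3}\im P$, then some $P$-avoiding permutation
matrix has separable index at least $t/4-1$.
\end{enumerate}
\end{thm}

We have not tried to optimise the constants. We first derive two consequences.

\begin{cor}\label{cor-tight}
For $k,\ell\ge3$ we have $\sep(\Avm{J_{k,\ell}})=\Theta(k+\ell)$. For all but an
$o(1)$ fraction of the permutation matrices $P$ of order $k$, the number of
separable factors needed to express every $P$-avoiding permutation is
$\Theta(k)$.
\end{cor}
\begin{proof}
The first claim is immediate. For the second, let $P$ be uniformly random. Split
its rows into three intervals of nearly equal size, and form $\lfloor k/3\rfloor$
disjoint triples of consecutive columns. Call a triple good if its three
1-entries lie in three different row intervals. One triple is good with
probability $2/9+o(1)$, and two given triples are both good with probability
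$(2/9)^2+o(1)$. By Chebyshev's inequality, with probability $1-o(1)$ there are at
least $k/14$ good triples. Then $J_{3,\lceil k/14\rceil}\im P$.
\end{proof}

\begin{cor}\label{cor-classes}
If $J_t$ is the largest square all-ones interval minor of a nonzero binary matrix
$M$, then
\[
\log_6(t/e)\le\sep(M)\le4032\,(t+1).
\]
In particular, an interval-minor-closed class omits some matrix if and only if its
separable index is finite.
\end{cor}
\begin{proof}
Only the lower bound needs a proof. If $M=ESF^T$ with $S$ a product of $r$
separable matrices, then $J_t\im S$. Thus every permutation matrix of order $t$ is
a submatrix of $S$, and is therefore a product of $r$ separable matrices. It
follows that $(t/e)^t\le t!\le6^{rt}$.
\end{proof}

We prove part (b) of Theorem~\ref{thm-main} in Subsection~\ref{ssec-lower}, and
part (a) in Subsection~\ref{ssec-upper}.

\subsection{Matrices that need many factors}\label{ssec-lower}

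We start with a standard notion from the Ramsey theory of trees. Let $Z$ be a
finite alphabet with at least two letters. A \emph{0-subtree} of $Z^N$ is a set
consisting of one word. A \emph{$(d+1)$-subtree} is a union $\bigcup_{z\in Z}T_z$
of $d$-subtrees, called its \emph{branches}, for which there is a word $u$ such
that all words of $T_z$ begin with~$uz$.

There is a natural bijection between a $d$-subtree and $Z^d$. It maps subtrees to
subtrees, and it preserves the lexicographic order induced by any order of~$Z$.
The \emph{rank} $\rk(X)$ of a set $X\subseteq Z^N$ is the least $d$ such that $X$
contains no $d$-subtree. Thus a single word has rank 1, and a $d$-subtree has
rank $d+1$.

\begin{lemma}\label{lem-rank}
For all $X,Y\subseteq Z^N$ we have $\rk(X\cup Y)\le\rk(X)+\rk(Y)$.
\end{lemma}
\begin{proof}
Let $a=\rk(X)$ and $b=\rk(Y)$. Suppose that $X\cup Y$ contains an
$(a+b)$-subtree, and identify this subtree with $Z^{a+b}$. If all extensions of
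some prefix of length $a$ lie in $Y$, then $Y$ contains a $b$-subtree. Otherwise
every such prefix has an extension in $X$, and these extensions form an
$a$-subtree. Both outcomes are impossible.
\end{proof}

We now define permutation matrices $Z_1,Z_2,\dotsc$, viewed as sets with a row
order and a column order. Let $Z_1$ be the permutation 132. Given $Z_w$, put
\[
g(b)=8b|Z_w|+8,
\]
and let $N$ be the result of applying $g$ to the number 1 exactly $w$ times. The
set $W=Z_w^N$ carries the lexicographic row order and the lexicographic column
order. Let $Z_{w+1}=W\times\{0,1\}$, with the following orders.
\begin{itemize}
\item The row order follows the row order of $W$, with $(x,0)$ immediately before
$(x,1)$.
\item The column order first lists $W\times\{0\}$ in the column order of $W$, and
then lists $W\times\{1\}$ in the \emph{row} order of~$W$.
\end{itemize}
We call $(x,0)$ and $(x,1)$ \emph{partners}. The tree used in the next proof is a
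one-sided variant of the decompositions of Ahal and Rabinovich~\cite{ar}.

\begin{lemma}\label{lem-avoid}
The matrix $Z_w$ avoids $J_{3,4w+1}$.
\end{lemma}
\begin{proof}
We claim that $Z_w$ can be recursively split in two, down to singletons, so that
every node of the resulting binary tree is an interval of the row order and a
union of at most $w$ intervals of the column order. This holds for~$Z_1$. It
passes from $Z_w$ to $W=Z_w^N$, by splitting according to the first letter, then
according to the second, and so on. For $Z_{w+1}$, replace each node $I$ of the
tree of $W$ with $I\times\{0,1\}$, and finally separate the partners. Since
$I\times\{1\}$ is a single column interval, the claim follows.

Suppose that row intervals $I_1<I_2<I_3$ and column intervals
$K_1<\dotsb<K_t$, with $t\ge2$, witness $J_{3,t}\im Z_w$. Consider the lowest
node containing $I_2$. Both its children meet $I_2$, so the first child is
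disjoint from $I_3$ and the second from~$I_1$. Hence each $K_j$ contains an
element of one of the two children and also an element outside that child. It
therefore contains an endpoint of one of the column intervals that make up this
child. There are at most $4w$ such endpoints, so $t\le4w$.
\end{proof}

\begin{lemma}\label{lem-long}
Every chain from the column order of $Z_w$ to its row order, or to the reverse of
its row order, has length at least~$w$.
\end{lemma}
\begin{proof}
This holds for $w=1$, since 132 is not monotone. Assume it for $w$, and suppose
that $\prec_0,\dotsc,\prec_r$ is such a chain for $Z_{w+1}$, with $r\le w$. We
will find an index $i$ and a 1-subtree $T\subseteq W$ such that $\prec_{i-1}$ and
$\prec_i$ are equal or opposite on $T\times\{0\}$. This suffices. Indeed,
$T\times\{0\}$ is a copy of~$Z_w$. We restrict the chain to it, delete $\prec_i$,
and reverse all later orders if necessary. The resulting chain has length less
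than $w$, a contradiction.

Say that an order \emph{splits} a set $X\subseteq W$ if one of its cuts separates
$(x,0)$ from $(x,1)$ for every $x\in X$. Let $a_i$ be the largest rank of a set
split by~$\prec_i$. Then $a_0=N+1$, while $a_r=1$ because partners are adjacent
in~$\prec_r$. By the choice of $N$, there is an $i$ with $a_{i-1}\ge g(a_i)$. Put
$b=a_i$.

By Lemma~\ref{lem-rank}, there is a set $X\subseteq W$ of rank at least $g(b)/2$
such that $A=X\times\{0\}$ and $B=X\times\{1\}$ lie on opposite sides of a cut
of~$\prec_{i-1}$. Restrict the separable pair $(\prec_{i-1},\prec_i)$ to
$U_1=A\cup B$. As long as $U_j$ meets both $A$ and $B$, split it into two sets
that are intervals in both orders. One of these sets lies within $A$ or
within~$B$. Call it $G_j$, and call the other one~$U_{j+1}$. When we reach a set
$U_j$ that lies within $A$ or within $B$, put $G_j=U_j$ and stop.

Consider the sets $G_j$ contained in $A$, and view them as subsets of~$X$. Each of
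them is a $\prec_i$-interval of $A\cup B$ that contains none of the partners of
its elements. It is therefore the union of two sets split by $\prec_i$, and its
rank is at most~$2b$.

Colour each of these sets according to whether it is the initial or the final
segment of $U_j$ in $\prec_i$; the last set may get either colour. The sets of
one colour have a union of rank at least $g(b)/4=2b|Z_w|+2$. This union contains
a subtree whose $|Z_w|$ branches each have rank $2b|Z_w|+1$. By
Lemma~\ref{lem-rank}, no branch is covered by $|Z_w|$ of the sets~$G_j$. We can
thus greedily pick one word from each branch so that no two of them belong to
the same~$G_j$. These words form a 1-subtree~$T$.

Since all the sets $G_j$ meeting $T$ have the same colour, $\prec_i$ lists
$T\times\{0\}$ by increasing $j$ or by decreasing~$j$. The same is true of
$\prec_{i-1}$, because in this order a set $G_j\subseteq A$ is always removed from
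the end of $U_j$ that is occupied by~$A$. Hence the two orders are equal or
opposite on $T\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
By symmetry we may assume that $J_{3,t}\im P$, and the claim is trivial for
$t\le4$. Let $w=\lceil t/4\rceil-1$. By Lemma~\ref{lem-avoid}, the matrix $Z_w$
avoids $P$, and by Lemma~\ref{lem-long}, $\sep(Z_w)\ge w$.
\end{proof}

\subsection{Factorisations of linear length}\label{ssec-upper}

Fix $k\ge2$ and a permutation matrix of order $n\ge2$ that avoids~$J_k$. Let $V$
be the set of its 1-entries. Let $L$ be the power of two with $8k\le L<16k$, and
put $c=2^{L-1}$. By Fact~\ref{fac-mt}, applied after padding with empty lines,
\begin{equation}\label{eq-mt}
\text{an $a\times m$ matrix avoiding $J_k$ has at most $c\max\{a,m\}$ 1-entries.}
\end{equation}
Let $\mathcal{T}=\{1,2,4,\dotsc,L\}$, and define the integers
\[
s_{-1}=2^{8L}\qquad\text{and}\qquad s_t=(1+t)^{L/t}\quad\text{for }t\in\mathcal{T}.
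\]
Two properties of these numbers matter: $s_L=L+1$, and the sum of $\log s_t$ over
$t\in\mathcal{T}$ is $O(L)$.

\paragraph{Intervals that meet many parts.}
The next lemma, and its version with rows and columns exchanged, are our only
use of the forbidden pattern. Part (b) is in the spirit of the estimates for wide
blocks in~\cite{mt,fox}.

\begin{lemma}\label{lem-count}
Let $\cC$ be a column partition with $m$ parts. Let $\cI$ be a family of disjoint
row intervals of $V$, each meeting more than $s$ parts of~$\cC$.
\begin{enumerate}
\item[(a)] If $s\ge c$, then $|\cI|<cm/s$.
\item[(b)] If $s=s_t$ for some $t\in\mathcal{T}$, then $|\cI|\le2^{5tL}m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=|\cI|\ge1$, and let $H$ be the $a\times m$ matrix recording which intervals
meet which parts. It avoids~$J_k$. By~\eqref{eq-mt} we have $as<c\max\{a,m\}$. If
$s\ge c$, the maximum cannot be $a$, and (a) follows.

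In (b) we may thus assume that $s<c$. Keep exactly $s+1\le c$ 1-entries in each
row of~$H$. Scan the rows from the top and divide them into groups, closing a
group as soon as it has more than $c$ nonempty columns. Every group then has at
most $2c=2^L$ nonempty columns. If we contract each closed group to one row, the
argument for (a) shows that there are fewer than $m$ closed groups. So there are
at most $m$ groups in all, and it is enough to show that each has at most
$2^{5tL}$ rows.

Fix a group and let $D=L/t$. Label its nonempty columns by distinct words of
$[2^t]^D$, in lexicographic order. Let $X$ be the set of the labels of the
1-entries of one row. Choose letters $z_1,\dotsc,z_D$ in turn, letting $z_j$ be a
most frequent $j$-th letter among the words of $X$ that begin with
$z_1\dotsm z_{j-1}$. Let $b_j$ be the number of distinct $j$-th letters among
these words. Then
\[
(1+t)^D<|X|\le b_1b_2\dotsm b_D\le\Bigl(\frac{b_1+\dotsb+b_D}{D}\Bigr)^D,
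\]
and so $\sum_j(b_j-1)>Dt=L$.

We can therefore select $L$ prefixes of words of $X$ that have the form
$z_1\dotsm z_{j-1}z$ with $z\ne z_j$. They determine $L$ disjoint column
intervals, each containing a 1-entry of our row. Such a family of prefixes is
specified by the word $z_1\dotsm z_D$ and by $L$ pairs $(j,z)$. The number of
possible families is at most
\[
2^L\binom{D2^t}{L}\le2^L(e2^t)^L\le2^{(t+3)L}.
\]
Since $L\ge k$ and $H$ avoids $J_k$, no family is selected by $k$ rows. The group
thus has fewer than $k2^{(t+3)L}\le2^{5tL}$ rows.
\end{proof}

\paragraph{Nested partitions.}
A \emph{tower} consists of row partitions $\cR_0,\cR_1,\dotsc$ and column
partitions $\cC_0,\cC_1,\dotsc$, where each partition refines the preceding one
of the same kind, $\cR_0=\cC_0=\{V\}$, and $\cR_j$ and $\cC_j$ consist of
singletons for all $j\ge n$.

\begin{lemma}\label{lem-tower}
There is a tower with the following property for every $i\ge1$ and every
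$a\in\{-1\}\cup\mathcal{T}$:
\begin{quote}
$(*_{i,a})$\quad Each part of $\cR_{i+a}$ meets at most $s_a$ parts of $\cC_i$, and
each part of $\cC_{i+a}$ meets at most $s_a$ parts of~$\cR_i$.
\end{quote}
\end{lemma}
\begin{proof}
Call a tower admissible if it satisfies all these conditions, except possibly
$(*_{1,-1})$. The tower consisting of singletons on all levels $j\ge1$ is
admissible. Choose an admissible tower with the smallest total number of parts on
the levels below $n$, and put $m_j=\max\{|\cR_j|,|\cC_j|\}$.

Let $1\le j<n$. Exactly $|\cR_j|-|\cR_{j-1}|$ pairs of adjacent parts of $\cR_j$
lie in a common part of~$\cR_{j-1}$. Merging one such pair gives another tower.
It does not increase the number of row parts met by any column part, so only a
condition on the merged part itself can fail. By minimality, one does fail: the
union of the pair meets more than $s_a$ parts of $\cC_{j-a}$, for some
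$a\in\{-1\}\cup\mathcal{T}$ with $a<j$.

For a fixed $a$, the unions with this property can be divided into two families of
disjoint intervals. We bound their number by Lemma~\ref{lem-count}(a) if $a=-1$,
and by Lemma~\ref{lem-count}(b) otherwise. The same reasoning applies to $\cC_j$,
and we obtain
\begin{equation}\label{eq-rec}
m_j\le m_{j-1}+2\sum_{t\in\mathcal{T},\,t<j}2^{5tL}m_{j-t}+2^{-7L}m_{j+1}.
\end{equation}

Let $\mu$ be the maximum of $m_j/2^{6Lj}$ over all $j\ge0$. This ratio is at most
1 for $j=0$ and for $j\ge n$. If $\mu>1$, the maximum is therefore attained for
some $j$ with $1\le j<n$, and~\eqref{eq-rec} gives
\[
\mu\le\mu\Bigl(2^{-6L}+2\sum_{t\ge1}2^{-tL}+2^{-L}\Bigr)\le6\cdot2^{-L}\mu<\mu.
\]
Hence $\mu=1$. In particular $m_1\le2^{6L}\le s_{-1}$, so $(*_{1,-1})$ holds as
well.
\end{proof}

\paragraph{Removing strands.}
The tower will lead us to an order of the following kind. Take a nested sequence
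of row partitions that starts with $\{V\}$ and ends with singletons. View it as a
rooted tree, in which a set occurring on several levels counts as several nodes.
A \emph{strand system} on this tree partitions every node $u$ into
\emph{strands}, which are intervals of $u$ in the column order. We require that
the root has one strand, and that every strand of any other node is contained in
a strand of its parent.

A strand system defines a linear order on~$V$. To compare two elements, descend
from the root to the first node in which they lie in different strands or in
different children. If they lie in different strands of this node, compare them
by $<_C$, and otherwise by~$<_R$. Every strand is an interval of this order.

\begin{lemma}\label{lem-strands}
If every node has at most $w$ strands, then the order of the strand system is at
distance at most $2(w-1)$ from~$<_R$.
\end{lemma}
\begin{proof}
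For $w=1$ the order is~$<_R$. For $w\ge2$, we construct a system with at most
$w-1$ strands in each node, whose order is at distance at most 2 from the given
one.

Call a node \emph{full} if it has $w$ strands. Let $v$ be a full node. It is not
the root, so it has a parent~$u$. We call $v$ \emph{inherited} if it meets $w$
strands of~$u$. In this case $u$ is full, and the strands of $v$ are the
intersections of $v$ with the strands of~$u$. Otherwise we call $v$ \emph{fresh}.
A fresh node has two consecutive strands that lie in the same strand of its
parent.

Going down from the root, we select two consecutive strands in each full node. In
a fresh node, we select any two that lie in the same strand of the parent. In an
inherited node, we select the two that lie in the selected strands of the parent.
Replace the two selected strands of each full node by their union, called a
\emph{glued} strand. Every strand is still contained in a strand of the parent,
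so we get a new strand system, with at most $w-1$ strands in each node.

Let a \emph{block} be any strand of the new system other than the glued strand of
an inherited node. Every block is an interval of the new order. It is also an
interval of the old order, since it is either an old strand, or the union of two
consecutive old strands that lie in one strand of the parent. The blocks thus
form a block tree, where the children of a block are the nearest blocks below it.
By Lemma~\ref{lem-tree}, it suffices to compare the two orders on the children of
a block $Q$ belonging to a node~$u$.

Suppose that $Q$ is not glued. Then all new strands contained in $Q$ at the
children of $u$ are blocks. Both orders list them according to the row order of
their nodes, and within one node according to the column order. So the two orders
agree.

Suppose that $Q$ is glued from old strands $Q'$ and $Q''$. The children of $Q$ are
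the new strands contained in $Q$ at those descendants $v$ of $u$ that are not
inherited, but for which all nodes strictly between $u$ and $v$ are inherited.
Each of these children lies in one old strand of the parent of $v$, and hence in
$Q'$ or in~$Q''$. The set $Q'$ is not divided into several strands at any node
between $u$ and $v$, in either system. So both orders list the children contained
in $Q'$ according to the row order of their nodes, and within one node according
to the column order. The same holds for~$Q''$. Since $Q'$ and $Q''$ are intervals
of the old order, Lemma~\ref{lem-merge} applies with $q=2$.
\end{proof}

\paragraph{From rows to columns.}
We can now assemble the chain.

\begin{thm}\label{thm-upper}
Every permutation matrix avoiding $J_k$ is a product of at most $1344k$ separable
permutation matrices.
\end{thm}
\begin{proof}
The cases $k=1$ and $n=1$ are trivial, so we keep the notation above. Take the
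tower from Lemma~\ref{lem-tower}. For $t\ge1$ and $a\ge-1$, let $\Omega(t,a)$ be
the lexicographic order given by the keys
\[
\cR_{t+a}\;\cC_t\;\cR_{2t+a}\;\cC_{2t}\;\cR_{3t+a}\;\cC_{3t}\;\dotsm
\]
Consider the pairs $\cC_{jt}\,\cR_{(j+1)t+a}$ for $j\ge1$. If we interchange the
keys in all these pairs and delete the redundant first key, we get
$\Omega(t,a+t)$. If we interchange them only for odd $j$, we get the sequence
\[
\cR_{t+a}\;\cR_{2t+a}\;\cC_t\;\cC_{2t}\;\cR_{3t+a}\;\cR_{4t+a}\;\cC_{3t}\;\cC_{4t}\;\dotsm,
\]
which defines $\Omega(2t,a)$.

Let $b\in\{-1\}\cup\mathcal{T}$ satisfy $b\le a$. The key $\cC_{jt}$ is preceded
by $\cR_{jt+a}$, which refines $\cR_{jt+b}$. By $(*_{jt,b})$, each of its parts
meets at most $s_b$ parts of~$\cC_{jt}$. Lemma~\ref{lem-swap} now shows that
\begin{equation}\label{eq-step}
\Omega(t,a+t)\text{ and }\Omega(2t,a)\text{ are within distance }
2\lceil\log s_b\rceil\text{ of }\Omega(t,a).
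\end{equation}

With $b=-1$, this bounds each of the distances
$\dist(\Omega(1,-1),\Omega(1,0))$ and $\dist(\Omega(1,0),\Omega(1,1))$ by~$16L$.
For $t=2^i<L$, we pass from $\Omega(t,t)$ to $\Omega(t,2t)$ and then to
$\Omega(2t,2t)$, using~\eqref{eq-step} twice with $b=t$. Since
$\lceil\log s_t\rceil\le(i+1)L/2^i$, we obtain
\[
\dist(\Omega(1,1),\Omega(L,L))\le4L\sum_{i\ge0}\frac{i+1}{2^i}=16L.
\]

The order $\Omega(L,L)$ is the order of a strand system on the tree with levels
$\{V\},\cR_{2L},\cR_{3L},\dotsc$. The strands of a part of $\cR_{(j+1)L}$ are its
nonempty intersections with the parts of~$\cC_{jL}$. By $(*_{jL,L})$, there are at
most $s_L=L+1$ of them. Lemma~\ref{lem-strands} gives
$\dist(\Omega(L,L),<_R)\le2L$. Altogether,
\[
\dist(\Omega(1,0),<_R)\le34L.
\]

Finally, $\Omega(1,0)$ is given by the keys $\cR_1\,\cC_1\,\cR_2\,\cC_2\dotsm$,
while $\Omega(1,-1)$ is given by $\cC_1\,\cR_1\,\cC_2\,\cR_2\dotsm$. The
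properties of the tower are symmetric in rows and columns, so the same argument
gives $\dist(\Omega(1,-1),<_C)\le34L$. We conclude that
\[
\dist(<_R,<_C)\le34L+16L+34L=84L<1344k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $h=\max\{k,\ell\}$, and let $M$ be a nonzero $P$-avoiding matrix. Then $M$
avoids $J_h$. If $M$ is a permutation matrix, Theorem~\ref{thm-upper} applies.

In general, order the 1-entries of $M$ in two ways: by rows with ties broken by
columns, and by columns with ties broken by rows. Let $S$ be the permutation
matrix of these two orders. Then $M=ESF^T$, where the contraction matrices $E$ and
$F$ record the row and the column of each 1-entry of~$M$. It remains to show that
$S$ avoids~$J_{3h}$.

Suppose that intervals $I_1<\dotsb<I_{3h}$ and $K_1<\dotsb<K_{3h}$ witness
$J_{3h}\im S$. If one row of $M$ met both $I_i$ and $I_{i+3}$, it would contain
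$I_{i+1}$ and~$I_{i+2}$. It would then contain an element of $I_{i+1}\cap K_2$ and
an element of $I_{i+2}\cap K_1$. This is impossible, because the two orders agree
on each row of~$M$. Hence $I_1,I_4,\dotsc,I_{3h-2}$ occupy disjoint intervals of
rows of $M$, and the same holds for the columns. Thus $J_h\im M$, a
contradiction.
\end{proof}

The proof of Lemma~\ref{lem-tower} only uses that no single pair of parts can be
merged. The tower can therefore be found greedily, and the whole factorisation
can be computed in polynomial time.

\section{Further directions and open problems}\label{sec-further}

\paragraph{Other classes of factors.}
One may try to replace separable permutations by another proper permutation class.
By Theorem~\ref{thm-main}(a), a larger class changes the number of factors by at
most a constant multiple, so the bounds of Corollary~\ref{cor-tight} remain
valid. A class that misses even one separable permutation gives no bound at all.

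\begin{prop}\label{pro-minimal}
For every separable permutation $\tau$ and every $r$, some separable permutation
is not a product of at most $r$ permutations avoiding~$\tau$.
\end{prop}
\begin{proof}
Let $Z$ be the permutation 132, and use the subtrees and ranks of
Subsection~\ref{ssec-lower}. We first claim that for every $d$ and all large $N$,
any linear order $\prec$ on $Z^N$ coincides on some $d$-subtree with the
lexicographic order induced by an order of~$Z$.

Call a subtree \emph{tidy} if at each of its branchings the three branches lie in
disjoint intervals of~$\prec$. Put $n_0=1$ and $n_{e+1}=3n_e+1$. We show by
induction that every set of rank at least $n_e$ contains a tidy $e$-subtree. A set
of rank at least $n_{e+1}$ contains a subtree with three branches of rank~$3n_e$.
Take the shortest initial segment of $\prec$ in which one branch has rank at least
$n_e$, and reserve it for this branch. By Lemma~\ref{lem-rank}, the other two
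branches have rank at least $2n_e$ outside this segment. Repeating the step, we
reserve disjoint intervals for the three branches, with each branch having rank
at least $n_e$ in its interval. We then apply the induction hypothesis in each of
them.

Colour each branching of a tidy subtree by the order in which $\prec$ lists its
branches. There are six colours. If the branchings of an $(a+b)$-subtree are red
and blue, then it contains an $a$-subtree with only red branchings or a
$b$-subtree with only blue ones. This follows by induction on $a+b$, by looking
at the colour of the top branching. A tidy $6d$-subtree thus contains a
$d$-subtree whose branchings all have the same colour, which proves the claim.

Now let $d$ be the length of $\tau$, and let $N$ be large. The permutation $Z^N$ is
separable. Write it as a product of at most $r$ permutations, and consider the
corresponding sequence of orders from its row order to its column order. By
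repeated use of the claim, there is a $d$-subtree on which each of these orders is
induced lexicographically by an order of~$Z$. The first and the last of these
orders of $Z$ are neither equal nor opposite, so the same is true of some two
consecutive ones. These two orders agree on one pair of letters and disagree on
another. By induction on $d$, the corresponding factor contains every separable
permutation of length at most $d$, and in particular it contains~$\tau$.
\end{proof}

For example, the permutations produced by one stack avoid the separable pattern
312. Hence no fixed number of stacks in series can sort all separable
permutations.

\paragraph{Open problems.}
Theorem~\ref{thm-main} determines the separable index of $\Avm{P}$ up to a
constant factor for almost all permutation patterns, but not for all of them. For
instance, a permutation with no decreasing subsequence of length $k$ is a union
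of $k-1$ increasing subsequences. Two applications of Lemma~\ref{lem-merge} show
that it has index $O(\log k)$.

\begin{problem}
Determine $\sep(\Avm{P})$ up to a constant factor for every pattern~$P$. Which
permutation patterns have the property that the number of factors is
$O(\log s_P)$?
\end{problem}

Corollary~\ref{cor-tight} leaves open the all-ones patterns with two rows. For
$J_{2,\ell}$, counting gives the lower bound $\Omega(\log\ell)$, and
Theorem~\ref{thm-main} gives the upper bound $O(\ell)$.

\begin{problem}
Is $\sep(\Avm{J_{2,\ell}})=O(\log\ell)$?
\end{problem}

Both bounds of Corollary~\ref{cor-classes} are attained up to a constant factor.
The upper one is attained by the matrices $Z_w$, and the lower one by permutation
matrices of order $t^2$ that contain~$J_t$. So the largest all-ones minor of a
matrix determines its index only up to an exponential gap.

\begin{problem}
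Can the separable index of a permutation be approximated within a constant factor
in polynomial time?
\end{problem}

\end{document}
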